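# Global landscape of tensor completion via desingularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regularized low-rank matrix completion has no spurious local minima, whereas recovery guarantees for local search in tensor completion rely on a carefully computed initial guess. We show that the matrix result fails for the least-squares loss on tensors, and that it can be restored on the desingularization of the Tucker tensor variety. We introduce an objective in which the slack variables of the desingularization couple the residuals along common fibers. For an incoherent tensor of order $d\ge3$, side length $n$ and bounded rank, $n^{d/2}\operatorname{polylog}(n)$ random entries ensure that every second-order stationary point recovers the tensor exactly. The rank may be over-estimated, and the sample size does not depend on the condition number. In contrast, the least-squares loss of an explicit, perfectly conditioned third-order tensor has an incoherent spurious local minimizer with high probability, even when $n^3/\log n$ random entries are observed.

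## 1 Introduction

Low-rank tensor completion asks for a multi-dimensional array when only a few of its entries are known. A standard approach fits a Tucker decomposition to these entries by local search [14, 19, 22], which is attractive because only a core and thin factor matrices are stored.

Let $\mathcal A\in\mathbb R^{n\times\cdots\times n}$ have order $d\ge3$, and let $\Omega\subseteq[n]^d$ contain each index independently with probability $p$. The usual formulation is

$$
\min_{\mathcal X}\ f(\mathcal X):=\frac1{2p}\sum_{\omega\in\Omega}(\mathcal X_\omega-\mathcal A_\omega)^2\qquad\text{s.t.}\quad \operatorname{rank}_{\rm tc}(\mathcal X)\le(r,\dots,r),\tag{P}
$$

where $r$ is an upper bound on the Tucker ranks of $\mathcal A$. We ask whether local optimality, for (P) or for a reformulation of it, implies exact recovery.

**Related work and motivation.** For matrices the answer is positive. Ge, Lee and Ma [10] proved that positive semidefinite matrix completion with an incoherence regularizer has no spurious local minima. Ge, Jin and Zheng [9] treated the rectangular case.

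For tensors, there are three relevant lines of work. The first combines a spectral initialization with a local analysis. Xia and Yuan [22], Tong et al. [19] and Wang et al. [21] obtained exact recovery in the Tucker format in this way, and Cai et al. [3] did so in the CP format. For $d=3$ these results need about $n^{3/2}$ entries, an order that is conjectured to be a computational barrier for noisy completion [1]. They use the exact rank, and their sample sizes grow with the condition number.

The second line studies global landscapes of fully observed problems. Frandsen and Ge [5] showed that regularized exact Tucker decomposition has no spurious local minima, although it has saddles of higher order. Ben Arous et al. [2] counted local maxima in the Gaussian spiked tensor model.

The third line addresses the singularities of the feasible set. Khrulkov and Oseledets [13] desingularized the set of bounded-rank matrices, and Rebjock and Boumal [18] derived global and local guarantees from this construction. Gao, Peng and Yuan [7] extended it to tensors by attaching a slack projector $\mathbf P_k$ to each mode. They observed numerically that completion on the resulting manifold succeeds with over-estimated ranks. They also showed that a second-order stationary point on the manifold need not be stationary on the variety; see also [15]. Their later methods [8] do reach stationary points, but stationarity does not guarantee recovery.

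To our knowledge, it has remained open whether (P) has incoherent spurious local minima under uniform sampling, and whether Tucker completion has a low-rank formulation with a benign landscape at about $n^{d/2}$ samples.

**Contribution.** We answer both questions. Our main construction lets the objective depend on the slack variables. With $\mathcal R=\mathcal X-\mathcal A$, we minimize

$$
\Phi(\mathcal X,\mathbf P_1,\dots,\mathbf P_d)=\frac1{1-b}\Big(f(\mathcal X)+\frac{\lambda}{2p^2}\sum_{k=1}^d\ \sum_{(\omega,\omega')\in\Omega_k}\mathbf P_k(\omega_k,\omega'_k)\,\mathcal R_\omega\mathcal R_{\omega'}\Big).
$$

Here $\Omega_k$ is the set of ordered pairs of observed indices that differ exactly in coordinate $k$, and $b<1$ measures the coherence of the slack variables.

We prove that every second-order stationary point of $\Phi$ satisfies $\mathcal X=\mathcal A$ once $pn^d\ge n^{d/2}\operatorname{poly}(\mu,r,\log n)$, where $\mu$ is the incoherence parameter (Theorem 1). The statement is quantitative. It yields polynomial-time approximate recovery without spectral initialization (Corollary 1). The minimizers also satisfy the Morse–Bott property when the rank is over-estimated (Proposition 3). Table 1 compares the result with earlier guarantees. Our dependence on $r$ is worse, and we have not tried to optimize it.

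**Table 1.** Guarantees for third-order Tucker completion. Only the leading term in $n$ is shown, without $\mu$ and logarithms; $\kappa$ is the condition number.

| Work | Initial guess | Rank parameter | Samples |
|---|---|---|---|
| Xia and Yuan [22] | spectral | exact | $\kappa^4r^{7/2}n^{3/2}$ |
| Tong et al. [19] | spectral | exact | $\kappa^3r^{5/2}n^{3/2}$ |
| This work | any incoherent point | upper bound | $r^8n^{3/2}$ |

We then show that the coupling term cannot be dropped. For a fixed incoherent third-order tensor with condition number one, (P) has an incoherent spurious local minimizer with probability tending to one, even for $p=1/\log n$ (Theorem 2). This happens both with the exact rank and with an over-estimated rank.

Several ingredients come from earlier work. Gram matrices with deleted diagonal are used for spectral estimation in [3, 16, 22]; we form them from the current residual, so that they vanish at the solution. Combining first and second derivatives along a direction toward the solution is the method of [9]. Our sampling conditions are related to the sign-vector arguments of [11, 12].

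**Organization.** Section 2 collects the preliminaries. Section 3 defines the objective and estimates it along a family of curves. Section 4 derives the landscape theorem and its consequences. Section 5 constructs spurious local minima of (P), and section 6 concludes. Two probabilistic proofs are given in the appendices.

## 2 Bounded-rank tensors and incoherence

In this section, we fix the notation and recall the geometric and probabilistic tools.

### 2.1 Tucker varieties and their desingularization

We write $\mathbf X_{(k)}$ for the mode-$k$ unfolding, $\times_k$ for the mode product, $\circ$ for the outer product and $\odot$ for the entrywise product. The Tucker rank is the tuple of the ranks of the $\mathbf X_{(k)}$. The symbols $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm op}$ denote the Euclidean (Frobenius), maximum-entry and spectral norms. For a tensor, the spectral norm is its largest inner product with a rank-one tensor of unit norm.

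The desingularization of [7] is

$$
\mathcal M=\{x=(\mathcal X,\mathbf P_1,\dots,\mathbf P_d):\ \mathbf P_k\text{ is an orthogonal projector of rank }n-r,\ \ \mathcal X\times_k\mathbf P_k=0\}.
$$

It is a smooth embedded submanifold of a Euclidean space, and we use the induced metric. Put $\mathbf Q_k=\mathbf I-\mathbf P_k=\mathbf U_k\mathbf U_k^\top$ and $\mathcal X=\mathcal G\times_{k=1}^d\mathbf U_k$. By [7], tangent vectors correspond bijectively to tuples $(\dot{\mathcal G},\dot{\mathbf U}_1,\dots,\dot{\mathbf U}_d)$ with $\mathbf U_k^\top\dot{\mathbf U}_k=0$, and

$$
\|\dot{\mathcal X}\|^2=\|\dot{\mathcal G}\|^2+\sum_k\|\dot{\mathbf U}_k\mathbf G_{(k)}\|^2.\tag{2.1}
$$

The retraction $\mathrm R_x$ of [7] replaces $\mathbf Q_k$ by the projector $\bar{\mathbf Q}_k$ onto $\operatorname{span}(\mathbf U_k+\dot{\mathbf U}_k)$, and $\mathcal X$ by $(\mathcal X+\dot{\mathcal X})\times_{k=1}^d\bar{\mathbf Q}_k$. A point is *second-order stationary* if the Riemannian gradient vanishes and the Riemannian Hessian is positive semidefinite.

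### 2.2 Incoherence and concentration

The *leverages* of a subspace are the diagonal entries of its orthogonal projector. Let $\mathcal A$ have Tucker rank $(r_1^*,\dots,r_d^*)$ with $r_k^*\le r$. It is *$\mu$-incoherent*, where $\mu\ge1$, if the leverages of $\operatorname{span}(\mathbf A_{(k)})$ are at most $\mu r_k^*/n$ for every $k$.

**Lemma 1.** *If $r\le n/2$, there are $r$-dimensional subspaces $W_k\supseteq\operatorname{span}(\mathbf A_{(k)})$ whose leverages are at most $\tau_*:=2\mu r/n$.*

*Proof.* Let $V$ be a subspace of dimension less than $r$. A vertex $z$ of the polytope $[-1,1]^n\cap V^\perp$ has at least $n-\dim V\ge n/2$ entries equal to $\pm1$. Appending $z/\|z\|$ to $V$ raises each leverage by at most $2/n$. Apply this $r-r_k^*$ times. ∎

We fix such subspaces independently of $\Omega$. They appear only in the analysis.

We use Bernstein's inequality in the following form [20, Theorem 1.6]. Let $\mathbf Z_j$ be independent centered $N\times N$ matrices with $\|\mathbf Z_j\|_{\rm op}\le M$. Suppose that $\sum_j\mathbb E\mathbf Z_j\mathbf Z_j^\top$ and $\sum_j\mathbb E\mathbf Z_j^\top\mathbf Z_j$ have norm at most $v$. Then, with probability at least $1-2Ne^{-u}$,

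$$
\Big\|\sum_j\mathbf Z_j\Big\|_{\rm op}\le2(\sqrt{vu}+Mu).\tag{2.2}
$$

## 3 Tensor completion via desingularization

In this section, we define the objective and the properties of $\Omega$ that we need. We then construct curves along which the objective can be decreased.

The letter $C$ denotes constants that depend only on $d$. We fix a constant $C_0=C_0(d)$ that is sufficiently large relative to those in this section and in Appendix A.

### 3.1 A new objective

Set

$$
q=\lceil d\log_2n\rceil,\qquad\nu=320q^2\mu r,\qquad\tau=\frac\nu n,\qquad K=C_0\,q\,(r\nu)^{d+1},\qquad\lambda=K^{-2}.
$$

Throughout sections 3 and 4 we assume

$$
n\ge K^2\qquad\text{and}\qquad pn^d\ge C_0\big(Kn^{d/2}+K^9n\big)\log n.\tag{3.1}
$$

In particular, $r\le n/2$, $d\lambda\le1/4$ and $dqn2^{-q}\le\lambda/4$. Define

$$
B_k(\mathbf H;\mathcal Y,\mathcal Y')=\frac1{p^2}\sum_{(\omega,\omega')\in\Omega_k}\mathbf H(\omega_k,\omega_k')\,\mathcal Y_\omega\mathcal Y'_{\omega'}.
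$$

For $x\in\mathcal M$ and $\mathcal R=\mathcal X-\mathcal A$, let

$$
g(x)=f(\mathcal X)+\frac\lambda2\sum_{k=1}^dB_k(\mathbf P_k;\mathcal R,\mathcal R),\qquad b(x)=\sum_{k=1}^d\sum_{i=1}^n\Big(\frac{\mathbf Q_k(i,i)}\tau\Big)^q.
$$

The proposed problem is

$$
\min_{x\in\mathcal D}\ \Phi(x):=\frac{g(x)}{1-b(x)},\qquad\mathcal D:=\{x\in\mathcal M:b(x)<1\}.\tag{Q}
$$

On the open set $\mathcal D$, all leverages $\mathbf Q_k(i,i)$ are less than $\tau$. Conversely, $b\le1/2$ whenever they are all at most $\tau/2$. Thus $\mathcal A$, together with the subspaces $W_k$, gives a point of $\mathcal D$ at which $\Phi=0$.

The objective uses only observed entries, and its parameters involve no singular value of $\mathcal A$. Since $B_k$ ignores the diagonal of $\mathbf H$, we have $B_k(\mathbf P_k;\cdot,\cdot)=-B_k(\mathbf Q_k;\cdot,\cdot)$. Given the observed residuals, this term can be evaluated in $O(r|\Omega|)$ operations from $\mathbf U_k$.

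We will compare $g$ with

$$
F(x)=\frac12\|\mathcal R\|^2-\frac\lambda2\sum_k\|\mathcal R\times_k\mathbf Q_k\|^2=\frac{1-d\lambda}2\|\mathcal R\|^2+\frac\lambda2\sum_k\|\mathcal A\times_k\mathbf P_k\|^2,\tag{3.2}
$$

where the second equality uses $\mathcal X\times_k\mathbf P_k=0$. The last sum explains the construction. The least-squares loss may detect a missing component of $\mathcal A$ only when all $d$ subspaces move together, whereas (3.2) detects it when one subspace moves.

### 3.2 Conditions on the sampling set

Let $\Gamma$ be the tensor with entries $\Gamma_\omega=p^{-1}\mathbf 1_{\{\omega\in\Omega\}}-1$, and put

$$
E_0(\mathcal Y,\mathcal Y')=\langle\Gamma,\mathcal Y\odot\mathcal Y'\rangle,\qquad E_k(\mathbf H;\mathcal Y,\mathcal Y')=B_k(\mathbf H;\mathcal Y,\mathcal Y')-\langle\mathcal Y,\mathcal Y'\times_k\mathbf H\rangle.
$$

Then

$$
g-F=\frac12E_0(\mathcal R,\mathcal R)-\frac\lambda2\sum_{k=1}^dE_k(\mathbf Q_k;\mathcal R,\mathcal R).\tag{3.3}
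$$

**Proposition 1.** *With probability at least $1-n^{-10}$, the following hold for all $k,l\in[d]$ and $i\in[n]$.*

**(S1)** *If $k\ne l$, then for all vectors $y_1,\dots,y_d$,*
$$|\langle\Gamma,y_1\circ\cdots\circ y_d\rangle|\le K^{-3}n^{d-1}\|y_k\|\|y_l\|\prod_{j\ne k,l}\|y_j\|_\infty.$$

**(S2)** *For all unit vectors $w_j,w_j'\in W_j$,*
$$\Big|\sum_{\omega:\,\omega_k=i}\Gamma_\omega\prod_{j\ne k}w_j(\omega_j)w_j'(\omega_j)\Big|\le K^{-3}.$$

**(S3)** *For every rank-one matrix $\mathbf H$ and all rank-one tensors $\mathcal Y,\mathcal Y'$,*
$$|E_k(\mathbf H;\mathcal Y,\mathcal Y')|\le K^{-1}n^{d+1}\|\mathbf H\|_\infty\|\mathcal Y\|_\infty\|\mathcal Y'\|_\infty.$$

**(S4)** *At most $3p^2n^d$ pairs $(\omega,\omega')\in\Omega_k$ have $\omega_l=i$.*

*Proof.* See Appendix A. ∎

The rest of sections 3 and 4 is deterministic and assumes (S1)–(S4).

### 3.3 Test curves

Fix $x\in\mathcal D$. By a singular value decomposition, choose orthonormal bases $(u_{k,a})_{a\in[r]}$ of $\operatorname{span}(\mathbf U_k)$ and $(w_{k,a})_{a\in[r]}$ of $W_k$ such that

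$$
\langle u_{k,a},w_{k,a'}\rangle=c_{k,a}\delta_{aa'},\qquad c_{k,a}\in[0,1].
$$

Put $z_{k,a}=w_{k,a}-c_{k,a}u_{k,a}$ and $s_{k,a}=\|z_{k,a}\|=(1-c_{k,a}^2)^{1/2}$. For fixed $k$, the vectors $z_{k,a}$ are orthogonal to each other and to $\operatorname{span}(\mathbf U_k)$.

For $\alpha\in[r]^d$, abbreviate the subscript $(k,\alpha_k)$ by $k\alpha$, and let $s_\alpha=\max_ks_{k\alpha}$. Define coefficient tensors $\mathcal S$ and $\Delta$ by

$$
\mathcal A=\sum_\alpha\mathcal S_\alpha\,w_{1\alpha}\circ\cdots\circ w_{d\alpha},\qquad\mathcal X=\sum_\alpha\Big(\Delta_\alpha+\mathcal S_\alpha\prod_kc_{k\alpha}\Big)u_{1\alpha}\circ\cdots\circ u_{d\alpha}.\tag{3.4}
$$

Thus $\Delta$ holds the coefficients of $\mathcal X-\mathcal A\times_{k=1}^d\mathbf Q_k$. By orthogonality,

$$
\|\mathcal R\|^2=\|\Delta\|^2+\sum_\alpha\mathcal S_\alpha^2\Big(1-\prod_kc_{k\alpha}^2\Big),\qquad\|\mathcal A\times_k\mathbf P_k\|^2=\sum_\alpha\mathcal S_\alpha^2(1-c_{k\alpha}^2).\tag{3.5}
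$$

Let $\eta^2=\sum_{\alpha:\,s_\alpha\le1/2}\mathcal S_\alpha^2s_\alpha^2$, which measures the error in the components that are nearly aligned in all modes. Then

$$
\eta^2\le\|\Delta\|^2+\sum_\alpha\mathcal S_\alpha^2s_\alpha^2\le\|\mathcal R\|^2.\tag{3.6}
$$

We define curves $x_0(t),\dots,x_d(t)$ in $\mathcal M$ through $x$. The curve $x_0$ replaces $\Delta$ by $(1-t)\Delta$ in (3.4) and keeps the slack variables fixed. For $k\in[d]$, the curve $x_k$ keeps $\Delta$ fixed and replaces each mode-$k$ pair $(u,c)=(u_{k,a},c_{k,a})$ by

$$
u(t)=\cos(ts)\,u+\sin(ts)\,z/s,\qquad c(t)=c\cos(ts)+s\sin(ts).
$$

A pair with $s=0$ stays constant. We set $\mathbf Q_k(t)=\sum_au_{k,a}(t)u_{k,a}(t)^\top$.

The vectors $u_{k,a}(t)$ remain orthonormal, and $\langle u_{k,a}(t),w_{k,a'}\rangle=c_{k,a}(t)\delta_{aa'}$. Hence (3.5) holds along the curves. At $t=0$,

$$
\begin{gathered}
\dot u=z,\qquad\ddot u=-s^2u,\qquad\dot c=s^2,\qquad\ddot c=-s^2c,\\
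(cu)'=s^2u+cz,\qquad(cu)''=2s^2(z-cu).
\end{gathered}\tag{3.7}
$$

For a smooth function $h$ near $x$, define

$$
\mathsf Lh=\sum_{k=0}^d\big[(h\circ x_k)''(0)+4q\,(h\circ x_k)'(0)\big].
$$

If $x$ is second-order stationary for $h$, then $\mathsf Lh\ge0$.

### 3.4 Estimates along the test curves

We treat $F$, $b$ and $g-F$ in turn.

**Lemma 2.** $\mathsf LF\le-\lambda\|\mathcal R\|^2-2^{-d}\eta^2$.

*Proof.* By (3.7),

$$
(1-c^2)''+4q(1-c^2)'=-2s^2(1-2c^2+4qc)\le-2s^2.
$$

The curve $x_0$ contributes $(1-d\lambda)(1-4q)\|\Delta\|^2\le-\lambda\|\Delta\|^2$. Therefore (3.2) and (3.5) give

$$
\mathsf LF\le-\lambda\|\Delta\|^2-\lambda\sum_\alpha\mathcal S_\alpha^2\sum_ks_{k\alpha}^2-\frac34\sum_\alpha\mathcal S_\alpha^2\sum_ks_{k\alpha}^2\prod_{j\ne k}c_{j\alpha}^2.
$$

Since $1-\prod_kc_{k\alpha}^2\le\sum_ks_{k\alpha}^2$, the first two terms sum to at most $-\lambda\|\mathcal R\|^2$. If $s_\alpha\le1/2$, then every $c_{j\alpha}^2\ge3/4$. The last term is thus at most $-(3/4)^d\eta^2$. ∎

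**Lemma 3.** *We have $\mathsf Lb\le-q\,b(x)+\lambda/4$, and $|(b\circ x_k)'(0)|\le8q$ for all $k$.*

*Proof.* The function $b$ is constant along $x_0$. Fix $k\in[d]$ and $i\in[n]$, and let $u_a,w_a,z_a$ denote the $i$-th entries of the mode-$k$ vectors. Put $\ell=\sum_au_a^2$ and $\zeta=\sum_ac_au_a^2\in[0,\ell]$.

Since $\sum_aw_a^2\le\tau_*$, we have $\sum_az_a^2\le2\tau_*+2\zeta$. Along $x_k$,

$$
\dot\ell=2\sum_au_az_a=2\sum_au_aw_a-2\zeta,\qquad\ddot\ell=2\sum_a(z_a^2-s_a^2u_a^2).
$$

It follows that

$$
|\dot\ell+2\zeta|\le2\sqrt{\ell\tau_*},\qquad\dot\ell^2\le8\ell(\tau_*+\zeta),\qquad\ddot\ell\le4\tau_*+6\zeta-2\ell.
$$

Using $8q\sqrt{\ell\tau_*}\le\ell/2+32q^2\tau_*$ and $\tau=160q^2\tau_*$, we obtain

$$
\begin{aligned}
(\ell^q)''+4q(\ell^q)'&\le q\ell^{q-1}\big[8(q-1)(\tau_*+\zeta)+4\tau_*+6\zeta-2\ell+8q\sqrt{\ell\tau_*}-8q\zeta\big]\\
&\le q\ell^{q-1}(\tau/4-3\ell/2)\\
&\le-q\ell^q+q(\tau/2)^q.
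\end{aligned}
$$

Dividing by $\tau^q$ and summing over $k$ and $i$ gives $\mathsf Lb\le-qb+dqn2^{-q}$, which proves the first claim.

Finally, $|\dot\ell|\le4\max\{\ell,\tau/2\}$. Hence $|(b\circ x_k)'(0)|\le4q(b+n2^{-q})\le8q$. ∎

To avoid the condition number, we must bound the sampling error relative to $\|\mathcal R\|$, however small it is. We do this by decomposing $\mathcal R$ and its derivatives into rank-one pieces.

**Definition 1.** An *atom of size* $s\in[0,1]$ is a tensor $y_1\circ\cdots\circ y_d$, together with a nonempty set $J\subseteq[d]$, such that:

- $\|y_j\|_\infty\le6\sqrt\tau$ for all $j$;
- $\|y_j\|\le2s$ for $j\in J$;
- $y_j$ is a unit vector of $W_j$ for $j\notin J$.

**Lemma 4.** *Let $\mathcal Y,\mathcal Y'$ be atoms of sizes $s,s'$, and let $\mathbf H$ have rank at most one and $\|\mathbf H\|_\infty\le8\tau$. Then*

$$
|E_0(\mathcal Y,\mathcal Y')|\le CK^{-3}\nu^{d+1}ss',\qquad|E_k(\mathbf H;\mathcal Y,\mathcal Y')|\le C\nu^{d+1}ss'.
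$$

*If $s,s'>1/2$, the second bound improves to $CK^{-1}\nu^{d+1}ss'$.*

*Proof.* Suppose that there are distinct $j\in J$ and $j'\in J'$. Applying (S1) to $\mathcal Y\odot\mathcal Y'$ with these two modes gives

$$
|E_0|\le K^{-3}n^{d-1}(12s\sqrt\tau)(12s'\sqrt\tau)(36\tau)^{d-2}\le CK^{-3}\nu^{d-1}ss'.
$$

Otherwise $J=J'=\{j\}$, and (S2) gives $|E_0|\le K^{-3}\sum_i|y_j(i)y_j'(i)|\le4K^{-3}ss'$.

Next, (S4) with $l\in J$ yields

$$
\sum_{(\omega,\omega')\in\Omega_k}\mathcal Y_\omega^2\le3p^2n^d\cdot4s^2(36\tau)^{d-1}.
$$

The set $\Omega_k$ is symmetric, so the same estimate applies to $\mathcal Y'$. By Cauchy–Schwarz, $|B_k(\mathbf H;\mathcal Y,\mathcal Y')|\le C\nu^dss'$. Moreover, $|\langle\mathcal Y,\mathcal Y'\times_k\mathbf H\rangle|\le8\nu\|\mathcal Y\|\|\mathcal Y'\|\le C\nu ss'$. This proves the second bound.

Finally, (S3) gives $|E_k|\le CK^{-1}\nu^{d+1}$, which proves the last claim. ∎

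**Proposition 2.** *For every $x\in\mathcal D$,*

$$
\tfrac14\|\mathcal R\|^2\le g(x)\le\|\mathcal R\|^2\qquad\text{and}\qquad\mathsf Lg\le-\tfrac\lambda2\|\mathcal R\|^2.
$$

*Proof.* **Step 1: decompose into atoms.** By (3.4),

$$
\mathcal R=\sum_\alpha\Delta_\alpha\,u_{1\alpha}\circ\cdots\circ u_{d\alpha}+\sum_\alpha\mathcal S_\alpha\big[(cu)_{1\alpha}\circ\cdots\circ(cu)_{d\alpha}-w_{1\alpha}\circ\cdots\circ w_{d\alpha}\big].
$$

We have $\|u\|_\infty,\|w\|_\infty\le\sqrt\tau$ and $\|z\|_\infty\le2\sqrt\tau$. By (3.7), the vectors $(cu)'$ and $(cu)''$ have norm at most $2s$ and entries at most $6\sqrt\tau$ in absolute value.

The outer products in the first sum, and their first two derivatives along the curves, are atoms of size one. In the second sum, substitute $cu=w-z$ in every undifferentiated factor. The bracket with index $\alpha$, and each of its first two derivatives, becomes a sum of at most $2^d$ atoms of size $s_\alpha$.

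Thus each of $\mathcal R,\dot{\mathcal R},\ddot{\mathcal R}$ has the form $\sum_m\theta_m\mathcal Y_m$ with atoms $\mathcal Y_m$ of sizes $s^{(m)}$. By (3.6) and Cauchy–Schwarz,

$$
\sum_m|\theta_m|s^{(m)}\le Cr^{d/2}\|\mathcal R\|,\qquad\sum_{m:\,s^{(m)}\le1/2}|\theta_m|s^{(m)}\le Cr^{d/2}\eta.\tag{3.8}
$$

Similarly, each of

$$
\mathbf Q_k=\sum_auu^\top,\qquad\dot{\mathbf Q}_k=\sum_a(zu^\top+uz^\top),\qquad\ddot{\mathbf Q}_k=2\sum_a(zz^\top-s^2uu^\top)
$$

is a sum of at most $2r$ rank-one matrices with entries bounded by $8\tau$.

**Step 2: bound the sampling error.** By (3.3) and the product rule, $\mathsf L(g-F)$ is a sum of at most $C$ terms with coefficients at most $Cq$. Each term is $E_0$ or $\lambda E_k$ evaluated on the objects of Step 1.

Apply Lemma 4 to every pair of atoms, using the improved bound when both sizes exceed $1/2$. With (3.8), this gives

$$
\begin{aligned}
|g(x)-F(x)|+|\mathsf L(g-F)|&\le Cq(r\nu)^{d+1}\big(K^{-3}\|\mathcal R\|^2+\lambda K^{-1}\|\mathcal R\|^2+\lambda\eta\|\mathcal R\|\big)\\
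&=\frac C{C_0}\big(2\lambda\|\mathcal R\|^2+\sqrt\lambda\,\eta\|\mathcal R\|\big)\\
&\le2^{-d-1}\big(\lambda\|\mathcal R\|^2+\eta^2\big).
\end{aligned}
$$

Lemma 2 now gives the bound on $\mathsf Lg$. The right-hand side is also at most $\|\mathcal R\|^2/8$, while (3.2) gives $\frac38\|\mathcal R\|^2\le F\le\frac12\|\mathcal R\|^2$. This proves the bounds on $g$. ∎

## 4 Optimization via desingularization: landscape and methods

In this section, we combine the preceding estimates to characterize the second-order stationary points of (Q). We then derive global and local consequences for optimization methods.

### 4.1 Second-order stationary points

Let $\chi(x)=\max\{0,-\lambda_{\min}(\operatorname{Hess}\Phi(x))\}$.

**Theorem 1 (no spurious second-order points).** *Let $d\ge3$, let $\mathcal A$ be $\mu$-incoherent with Tucker rank at most $(r,\dots,r)$, and assume (3.1). With probability at least $1-n^{-10}$, every $x\in\mathcal D$ satisfies*

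$$
\tfrac14\|\mathcal X-\mathcal A\|^2\le\Phi(x)\le CK^2\big(q\varrho\,\|\operatorname{grad}\Phi(x)\|+\varrho^2\chi(x)\big),\tag{4.1}
$$

*where $\varrho^2=r+\|\mathcal X-\mathcal A\|^2$. In particular, the following are equivalent:*

1. *$x$ is a second-order stationary point of (Q);*
2. *$x$ is a global minimizer of (Q);*
3. *$\mathcal X=\mathcal A$.*

*Proof.* We work on the event of Proposition 1. The first inequality follows from Proposition 2, since $\Phi\ge g\ge0$.

For the second, freeze the value $\Phi(x)$ as in fractional programming [4], and set $h=g+\Phi(x)\,b$. Proposition 2 gives $\|\mathcal R\|^2\ge g(x)=(1-b(x))\Phi(x)$. Together with Lemma 3, it therefore yields

$$
\mathsf Lh\le\Phi(x)\Big(-\frac\lambda2(1-b(x))-q\,b(x)+\frac\lambda4\Big)\le-\frac\lambda4\Phi(x).\tag{4.2}
$$

On the other hand, $h-\Phi(x)=(1-b)(\Phi-\Phi(x))$ as functions on $\mathcal D$. Writing $\Phi_k=\Phi\circ x_k$ and $b_k=b\circ x_k$, we obtain

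$$
\mathsf Lh=\sum_{k=0}^d\Big[(1-b(x))\,\Phi_k''(0)+\big(4q(1-b(x))-2b_k'(0)\big)\Phi_k'(0)\Big].\tag{4.3}
$$

Let $\dot x_k$ and $\ddot x_k$ be the derivatives of the curves in the ambient space. Then

$$
\Phi_k'(0)=\langle\operatorname{grad}\Phi,\dot x_k\rangle,\qquad\Phi_k''(0)=\langle\operatorname{Hess}\Phi[\dot x_k],\dot x_k\rangle+\langle\operatorname{grad}\Phi,\ddot x_k\rangle.
$$

Differentiate the expansion of $\mathcal X$ in (3.4) once or twice along $x_k$. The terms with different $\alpha$ remain orthogonal, and each has norm at most $|\Delta_\alpha|+2|\mathcal S_\alpha|s_\alpha$. The derivatives of $\mathbf Q_k$ have norm at most $C\sqrt r$. By (3.6), we conclude that $\|\dot x_k\|+\|\ddot x_k\|\le C\varrho$.

Hence (4.3) and Lemma 3 give

$$
\mathsf Lh\ge-C\big(q\varrho\|\operatorname{grad}\Phi\|+\varrho^2\chi\big).
$$

Comparison with (4.2) proves (4.1).

By (4.1), statement 1 implies statement 3. Statement 3 gives $\Phi(x)=0$ and hence statement 2. Statement 2 implies statement 1 because $\mathcal D$ is open in $\mathcal M$. ∎

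### 4.2 Optimization methods

Inequality (4.1) turns approximate second-order stationarity into a recovery guarantee. We illustrate this with a simple method.

**Algorithm 1 (gradient and curvature search for (Q)).** The input is $x\in\mathcal D$, a tolerance $\varepsilon\in(0,1)$ and an integer $j_{\max}$. While $g(x)>\varepsilon^2/4$, repeat:

1. Compute the normalized negative gradient $v_1$, if it is nonzero, and a unit eigenvector $v_2$ for the smallest eigenvalue of $\operatorname{Hess}\Phi(x)$.
2. Among $x$ and the points $\mathrm R_x(2^{-j}v_i)\in\mathcal D$ with $0\le j\le j_{\max}$, move to one with the smallest value of $\Phi$.

**Corollary 1.** *Assume the setting and event of Theorem 1, and let $\|\mathcal A\|\le1$. Take $j_{\max}=\lceil C\log(n/\varepsilon)\rceil$. From any point with $\|\mathcal X\|\le1$ and $b\le1/2$, Algorithm 1 stops within $(n/\varepsilon)^C$ iterations, and its output satisfies $\|\mathcal X-\mathcal A\|\le\varepsilon$.*

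*Proof.* The accuracy follows from Proposition 2. All iterates have $\Phi\le8$, so $\|\mathcal R\|^2\le32$. Before termination, $\Phi>\varepsilon^2/4$ and $1-b=g/\Phi\ge\varepsilon^2/32$.

Consider steps of length at most $(n/\varepsilon)^{-C}$ from such an iterate. The leverages stay below $\tau(1+1/q)$. The first three derivatives of the retraction, of $g$ and of $b$ are therefore bounded by $n^C$, and $1-b$ stays above $\varepsilon^2/64$.

Consequently, there is a large $L=(n/\varepsilon)^C$ with the following properties. For every unit tangent vector $v$, the function $\psi(s)=\Phi(\mathrm R_x(sv))$ is defined on $[0,1/L]$ and satisfies

$$
|\psi''|,|\psi'''|\le L,\qquad|\psi''(0)-\langle\operatorname{Hess}\Phi[v],v\rangle|\le L\|\operatorname{grad}\Phi\|.
$$

Moreover, $\max\{\|\operatorname{grad}\Phi\|,\chi\}\ge1/L$ by (4.1).

If $\|\operatorname{grad}\Phi\|\ge L^{-5}$, a step $s\in[L^{-6}/2,L^{-6}]$ along $v_1$ decreases $\Phi$ by at least $sL^{-5}/2$. Otherwise $\chi\ge1/L$, and Taylor's formula shows that a step $s\in[L^{-2}/2,L^{-2}]$ along $v_2$ decreases $\Phi$ by at least $s^2/(4L)$. Both intervals contain a trial stepsize. Since $0\le\Phi\le8$, the claim follows. ∎

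When the rank is over-estimated, the minimizers are not isolated. They are nevertheless nondegenerate in all transverse directions, as in the matrix desingularization [18].

**Proposition 3 (Morse–Bott property).** *In the setting and event of Theorem 1, the minimizers of $\Phi$ form a submanifold. At each minimizer, its tangent space equals the kernel of $\operatorname{Hess}\Phi$.*

*Proof.* The minimizers are the points of $\mathcal D$ with $\mathcal X=\mathcal A$. They form an open subset of a product of Grassmannians, of dimension $\sum_k(n-r)(r-r_k^*)$. Their tangent space lies in the kernel of the Hessian.

At a minimizer, the first inequality in (4.1) gives $\langle\operatorname{Hess}\Phi[\dot x],\dot x\rangle\ge\frac12\|\dot{\mathcal X}\|^2$. By (2.1), a kernel vector satisfies $\dot{\mathcal G}=0$ and $\dot{\mathbf U}_k\mathbf G_{(k)}=0$ for all $k$. Since $\mathbf G_{(k)}$ has rank $r_k^*$, these equations define a space of the same dimension $\sum_k(n-r)(r-r_k^*)$. ∎

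For $C^2$ functions, the Morse–Bott property is equivalent to the local Polyak–Łojasiewicz inequality [17]. The local linear and quadratic convergence theory of [17] is therefore available for (Q) with over-estimated rank.

## 5 Spurious local minima of the original problem

In this section, we show that the least-squares problem (P) does not have the property of Theorem 1. We construct a point that fits two components of $\mathcal A$ and spends its remaining rank on the sampling noise created by the other components.

### 5.1 Construction

Let $d=3$, $r=4$, $\gamma=10^6$ and $n=2m$, where $m$ is a multiple of $4\gamma^2$. Choose disjoint subsets $H_1,H_2,I,I'$ of $[n]$ with

$$
|H_1|=|H_2|=\frac m{2\gamma^2},\qquad|I|=m\Big(1-\frac1\gamma\Big),\qquad|I'|=m.
$$

Let $w_1,w_2,y'$ be the normalized indicator vectors of $H_1,H_2,I'$. Let $y$ equal $m^{-1/2}$ on $I$, equal $\pm\sqrt{\gamma/m}$ on each $H_a$ with equally many signs of each kind, and vanish elsewhere. These four vectors are orthonormal, and $\sum_iy_i^4\le2/m$. For $\theta\in\{0,1\}$, set

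$$
\mathcal A=\mathcal A_0+\mathcal B,\qquad\mathcal A_0=w_1^{\circ3}+w_2^{\circ3},\qquad\mathcal B=y^{\circ3}+\theta\,y'^{\circ3}.\tag{5.1}
$$

All Tucker ranks of $\mathcal A$ equal $3+\theta$. All nonzero singular values of its unfoldings equal one, and $\mu$ is an absolute constant.

We let $n\to\infty$ with $p\to0$ and $p\ge1/\log n$. In this section and Appendix B, $O(\cdot)$ and $o(\cdot)$ are understood in probability, and $\tilde O(\cdot)$ also hides powers of $\log n$.

Put $\mathcal N=\Gamma\odot\mathcal B$, and view it as a trilinear form. For $a,b\in\{1,2\}$, define

$$
\xi^1_{ab}=\mathcal N(\cdot,w_a,w_b),\qquad\xi^2_{ab}=\mathcal N(w_a,\cdot,w_b),\qquad\xi^3_{ab}=\mathcal N(w_a,w_b,\cdot).
$$

The $i$-th entry of each of these vectors has variance $\sigma^2y_i^2$, where

$$
\sigma=\frac\gamma m\sqrt{\frac{1-p}p}\asymp\frac1{n\sqrt p}.
$$

Let $\Pi$ be the orthogonal projector onto $\operatorname{span}(w_1,w_2)$, and set

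$$
\mathcal T=\sum_{a,b}\big(\xi^1_{ab}\circ w_a\circ w_b+w_a\circ\xi^2_{ab}\circ w_b+w_a\circ w_b\circ\xi^3_{ab}\big),\qquad\mathcal N'=\mathcal N-\mathcal T.
$$

**Lemma 5.** *The following estimates, and their versions with permuted modes, hold. The inequalities hold with probability tending to one.*

1. *$\|\Gamma\|_{\rm op}\le C\sqrt n/p$, $\ \|\xi^k_{ab}\|_\infty\le C\sigma\sqrt{\log n/n}$, and $\|\mathcal N'\|_{\rm op}=\tilde O(\sigma)$.*
2. *For each $k$, the Gram matrix of the four vectors $\xi^k_{ab}/\sigma$ is $\mathbf I+o(1)$. Moreover, $\|\Pi\xi^k_{ab}\|+|\langle y,\xi^k_{ab}\rangle|=O(\sigma/\sqrt n)$ and $\langle y',\xi^k_{ab}\rangle=0$.*
3. *$\|\mathcal N'(\cdot,w_a,w_b)\|=O(\sigma/\sqrt n)$.*
4. *For all $e^k\in\{w_1,w_2,\xi^k_{12}/\sigma,\xi^k_{21}/\sigma\}$,*
$$\mathcal N'(e^1,e^2,e^3)=O(\sigma/\sqrt n),\qquad\|\mathcal N'(\cdot,e^2,e^3)\|\le2\sigma/\sqrt\gamma.$$

*Proof.* See Appendix B. ∎

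### 5.2 Existence of a spurious local minimizer

**Theorem 2.** *Let $\mathcal A$ be given by (5.1), and let $p\to0$ with $p\ge1/\log n$. With probability tending to one, problem (P) with $r=4$ has a local minimizer $\mathcal X$ such that*

$$
\|\mathcal X-\mathcal A\|\ge1-o(1),\qquad f(\mathcal X)\ge\tfrac12-o(1).
$$

*The tensor $\mathcal X$ has Tucker rank $(4,4,4)$, and the leverages of its mode spaces are at most $C\log n/n$.*

*Proof.* Put $v_a^k=w_a+\xi^k_{aa}$ and

$$
\mathcal X_0=\sum_av_a^1\circ v_a^2\circ v_a^3+\sum_{a\ne b}\big(\xi^1_{ab}\circ v_a^2\circ v_b^3+v_a^1\circ\xi^2_{ab}\circ v_b^3+v_a^1\circ v_b^2\circ\xi^3_{ab}\big).
$$

The mode-$k$ space of $\mathcal X_0$ lies in the span of

$$
(e_1^k,\dots,e_4^k)=(v_1^k,\ v_2^k,\ \xi^k_{12}/\sigma,\ \xi^k_{21}/\sigma),
$$

so $\mathcal X_0$ is feasible. By Lemma 5, these vectors have Gram matrix $\mathbf I+o(1)$ and entries at most $C\sqrt{\log n/n}$.

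Set $\rho=n^{-1/2}p^{-1/8}$ and $t=\sigma\rho$. We will use

$$
n^{-1/2}=o(\rho),\qquad\rho^2=o(\sigma),\qquad\tilde O(\sigma)=o(\rho).\tag{5.2}
$$

Let $\mathcal X=\mathcal X_0+\mathcal E$ be feasible with $\|\mathcal E\|\le t$. All estimates below are uniform in $\mathcal X$.

**Step 1: describe the perturbation.** Let $\mathbf Q_k$ project onto $\operatorname{span}(\mathbf X_{(k)})$, and let $\mathbf P_k=\mathbf I-\mathbf Q_k$. Then $\|\mathcal X_0\times_k\mathbf P_k\|\le t$. Contracting the other two modes with the dual bases of $(e^j_i)_i$ gives

$$
\|\mathbf P_kv_a^k\|\le2t,\qquad\|\mathbf P_k\xi^k_{ab}\|\le2t\quad(a\ne b).
$$

In particular, $\|\mathbf P_ke_i^k\|\le2\rho$. The four vectors $\mathbf Q_ke_i^k$ are therefore nearly orthonormal and form a basis of $\operatorname{span}(\mathbf X_{(k)})$. This proves the claims on rank and leverages for every such $\mathcal X$.

Write $\mathcal E=\mathcal E_1+\mathcal E_2$, where

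$$
\mathcal E_1=\mathcal E\times_{k=1}^3\mathbf Q_k=\sum_{\alpha\in[4]^3}h_\alpha\,\mathbf Q_1e^1_{\alpha_1}\circ\mathbf Q_2e^2_{\alpha_2}\circ\mathbf Q_3e^3_{\alpha_3},\qquad\mathcal E_2=\mathcal X_0\times_{k=1}^3\mathbf Q_k-\mathcal X_0.
$$

By Cauchy–Schwarz, $\sum_\alpha|h_\alpha|\le9t$. Expand $\mathcal E_2$ by telescoping over the modes. This expresses $\mathcal E$ as a sum of boundedly many rank-one tensors of norm $O(t)$. Each term is $O(t)$ times an outer product of three vectors of bounded norm, two of which have entries $\tilde O(n^{-1/2})$.

The entrywise product of two such terms has rank one and norm $\tilde O(t^2/n)$. Hence Lemma 5(1) gives $\langle\Gamma,\mathcal E\odot\mathcal E\rangle=o(t^2)$.

**Step 2: expand the loss.** Put $\mathcal Y=\mathcal X_0-\mathcal A_0$ and $\mathcal Z=\mathcal T-\mathcal Y-\Gamma\odot\mathcal Y$. Then $-\nabla f(\mathcal X_0)=\mathcal B+\mathcal N'+\mathcal Z$, so

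$$
f(\mathcal X)-f(\mathcal X_0)=\tfrac12\|\mathcal E\|^2-\langle\mathcal B+\mathcal N'+\mathcal Z,\mathcal E\rangle+o(t^2).\tag{5.3}
$$

We have $\|\mathcal T-\mathcal Y\|=O(\sigma^2)$. Also, $\mathcal Y$ is a sum of boundedly many rank-one tensors with entries $\tilde O(\sigma n^{-3/2})$. For a rank-one tensor $\mathcal W$, we have $\|\Gamma\odot\mathcal W\|_{\rm op}\le\|\Gamma\|_{\rm op}\|\mathcal W\|_\infty$. Thus $\|\mathcal Z\|_{\rm op}=\tilde O(\sigma^2)$, and $\langle\mathcal Z,\mathcal E\rangle=o(t^2)$ by (5.2).

By Lemma 5(2) and Step 1, the inner products of $y$ and $y'$ with $\mathbf Q_ke_i^k$ are $O(\rho)$. Their inner products with the factors $v_a^k,\xi^k_{ab}$ of $\mathcal X_0$, and with the images of these factors under $\mathbf Q_k$, are $O(t)$. Hence

$$
\langle\mathcal B,\mathcal E\rangle=O(t\rho^3+t^3)=o(t^2).
$$

**Step 3: bound the remaining noise.** Substitute $\mathbf Q_k=\mathbf I-\mathbf P_k$ in $\mathcal E_2$. Up to boundedly many rank-one terms of norm $O(\sigma t+t^2)$, we obtain a bounded number of tensors $z\circ w_a\circ w_b$ with $\|z\|\le2t$, and their mode permutations. By Lemma 5(1) and 5(3),

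$$
\langle\mathcal N',\mathcal E_2\rangle=O(t\sigma/\sqrt n)+\tilde O(\sigma^2t+\sigma t^2)=o(t^2).
$$

Make the same substitution in $\mathcal E_1$. Replacing $w_a$ by $v_a^k$ changes the quantities in Lemma 5(4) by $\tilde O(\sigma^2)$. Separating the terms with zero, one, and at least two factors $\mathbf P_k$, we find

$$
|\langle\mathcal N',\mathcal E_1\rangle|\le9t\Big(O\Big(\frac\sigma{\sqrt n}\Big)+3\cdot2\rho\cdot\frac{2\sigma}{\sqrt\gamma}+\tilde O(\sigma\rho^2+\sigma^2)\Big)=\Big(\frac{108}{\sqrt\gamma}+o(1)\Big)t^2.
$$

**Step 4: conclude.** Since $\gamma=10^6$, equation (5.3) gives

$$
f(\mathcal X)\ge f(\mathcal X_0)+t^2/4\qquad\text{for all feasible }\mathcal X\text{ with }\|\mathcal X-\mathcal X_0\|=t.\tag{5.4}
$$

The feasible points within distance $t$ of $\mathcal X_0$ form a compact set. By (5.4), a minimizer of $f$ on this set lies at distance less than $t$, so it is a local minimizer of (P).

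Throughout this set, $\|\mathcal X-\mathcal A_0\|=O(\sigma)=o(\sqrt p)$. Lemma 5(1) also gives $\langle\Gamma,\mathcal B\odot\mathcal B\rangle=o(1)$. Therefore $\|\mathcal X-\mathcal A\|=\|\mathcal B\|+o(1)$ and $f(\mathcal X)=\frac12\|\mathcal B\|^2+o(1)$. ∎

**Remark 1.** Every preimage of this minimizer under a continuous parametrization of the variety is again a spurious local minimizer. Desingularizing the least-squares loss therefore does not remove it.

Neither does the barrier alone. On the compact set of Step 4, we have $b\le3n(C/\log n)^q=o(t^2)$, so the gap in (5.4) survives division by $1-b$. Thus Theorem 1, which applies to (5.1) for large $n$, becomes false if the coupling term is removed from $\Phi$.

## 6 Conclusion and perspectives

Least-squares Tucker completion can have incoherent spurious local minima under uniform sampling, even with $n^3/\log n$ entries. On the desingularization, an objective that involves the slack variables has only exact solutions as second-order stationary points. For bounded rank and incoherence this holds with $n^{d/2}\operatorname{polylog}(n)$ entries, for every condition number and with an over-estimated rank.

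Several questions remain. The powers of $\mu$, $r$ and $\log n$ in (3.1) are large, and our parameters are chosen for the proof rather than for computation. We have treated noiseless observations and equal mode sizes. Finally, Theorem 2 does not estimate the basin of the spurious minimizer, so it leaves open how often randomly initialized least-squares methods encounter it.

## Appendix A Proof of Proposition 1

Put $m_1=pn^{d-1}$ and $m_2=pn^{d/2}$. By (3.1), $m_1\ge C_0K^9\log n$ and $m_2\ge C_0K\log n$. We choose the constants so that each estimate below fails with probability at most $n^{-20d}$. A union bound over modes, slices and fibers then completes the proof.

**Condition (S1).** Normalize $\|y_k\|,\|y_l\|\le1$ and $\|y_j\|_\infty\le1$ for the other $j$. Let $T=m_1^{1/3}$. We separate small and large coordinates, in the spirit of [6].

First suppose that $\|y_k\|_\infty,\|y_l\|_\infty\le T/\sqrt n$. Each argument then ranges over a symmetric convex body. In its own norm, this body has a $1/(2d)$-net with at most $(4d+1)^n$ points. By multilinearity, the supremum is at most twice the maximum over the nets.

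For fixed arguments, the variance is at most $n^{d-2}/p$ and the summands are bounded by $T^2/(np)$. Applying (2.2) with $u=Cn$ gives the uniform bound

$$
Cn^{d-1}\big(m_1^{-1/2}+T^2/m_1\big)\le Cn^{d-1}m_1^{-1/3}.
$$

In general, the entries of $y_k$ or $y_l$ that exceed $T/\sqrt n$ have $\ell_1$-norm at most $\sqrt n/T$. Let $\mathbf M(i,j)=\sum_{\omega:\,\omega_k=i,\,\omega_l=j}\Gamma_\omega$. Since $|\Gamma_\omega|\le\Gamma_\omega+2$, the terms involving these entries contribute at most $2\|\mathbf M\|_{\rm op}+4n^{d-1}/T$.

Inequality (2.2), with $v=n^{d-1}/p$ and $M=1/p$, gives $\|\mathbf M\|_{\rm op}\le Cn^{d-1}\sqrt{\log n/m_1}$. The sum of all contributions is at most $K^{-3}n^{d-1}$.

**Condition (S2).** Choose orthonormal basis matrices of the $W_j$. Let $a_\omega$ be the Kronecker product of their rows $\omega_j$ for $j\ne k$. Then $\sum_{\omega_k=i}a_\omega a_\omega^\top=\mathbf I$ and $\|a_\omega\|^2\le\tau^{d-1}$. Applying (2.2) with $v=M=\nu^{d-1}/m_1$ gives

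$$
\Big\|\sum_{\omega:\,\omega_k=i}\Gamma_\omega a_\omega a_\omega^\top\Big\|_{\rm op}\le C\sqrt{\nu^{d-1}\log n/m_1}\le K^{-3},
$$

which implies (S2).

**Condition (S3).** By (2.2), every fiber contains at most $\Lambda=C(np+\log n)$ observed entries.

Write $\mathbf H=hh'^\top$, and let $y_j,y'_j$ be the factors of $\mathcal Y,\mathcal Y'$. The form $E_k$ is multilinear in the $d+1$ vectors $h\odot y_k$, $h'\odot y_k'$ and $y_j\odot y_j'$ for $j\ne k$. It therefore suffices to consider the $2^{(d+1)n}$ choices in which these are sign vectors.

For one such choice, $E_k$ equals a diagonal term of absolute value at most $n^d$, plus a sum over the $n^{d-1}$ mode-$k$ fibers of independent centered variables

$$
Z=\pm\sum_{i\ne i'}(p^{-2}\delta_i\delta_{i'}-1)\,a_ia'_{i'}.
$$

Here $a,a'$ are sign vectors and the $\delta_i$ are the sampling indicators of the fiber. Two summands are correlated only if they share an index. Hence $\mathbb EZ^2\le2n^2/p^2+4n^3/p$.

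Replace $Z$ by zero when its fiber contains more than $\Lambda$ observed entries. The truncated variable is bounded by $2\Lambda^2/p^2$, and its mean is at most $n^2p^{-2}n^{-20d}\le1$ in absolute value. Apply (2.2) with $u=Cn$ to the centered truncated variables, and take a union bound over the signs. This gives

$$
\frac{|E_k|}{n^{d+1}}\le C\Big(\frac1{m_2}+\frac1{\sqrt{m_1}}+\frac{\log^2n}{m_2^2}+\frac1n\Big)\le K^{-1}.
$$

**Condition (S4).** The count is a sum of independent nonnegative contributions of the mode-$k$ fibers, with total mean at most $p^2n^d=m_2^2$. After the same truncation, each contribution is at most $\Lambda^2$. By (2.2), the count is at most $2m_2^2+C\Lambda^2\log n\le3m_2^2$. ∎

## Appendix B Proof of Lemma 5

**Norm bounds.** Hoeffding's inequality and nets of the three unit spheres give $\|\Gamma\|_{\rm op}\le C\sqrt n/p$. Since $\mathcal B$ is a sum of at most two rank-one tensors with entries $O(n^{-3/2})$, we get $\|\mathcal N\|_{\rm op}=\tilde O(\sigma)$.

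An entry of $\xi^k_{ab}$ has variance $O(\sigma^2/n)$ and summands bounded by $Cn^{-5/2}/p$. Inequality (2.2) gives the stated entrywise bound. Consequently $\|\mathcal T\|=\tilde O(\sigma)$, which completes the proof of (1).

**A moment estimate.** Let $S$ be a scalar obtained by contracting $h$ copies of $\mathcal N$ along a tree, where $h$ is fixed and each contraction joins equal modes. The remaining $h+2$ modes are contracted with deterministic vectors having entries $O(n^{-1/2})$.

Expand $S$ into monomials in the entries of $\mathcal N$. Suppose that a monomial involves $e$ distinct positions $\omega$ and $v$ distinct coordinates, where a coordinate is a pair (mode, index). By connectedness, $v\le2e+1$. Equality holds exactly when the incidence graph of positions and coordinates is a tree.

The expectation of the monomial vanishes unless every position occurs at least twice, which forces $e\le h/2$. For $j\ge2$, we have $|\mathbb E\mathcal N_\omega^j|\le C_jn^{-3j/2}p^{1-j}$. The monomials with given $e$ and $v$ therefore contribute

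$$
O\big(n^{v}\,n^{-(h+2)/2}\,n^{-3h/2}p^{e-h}\big)=O\big(\sigma^h\,n^{v-2e-1}(n\sqrt p)^{2e-h}\big)
$$

to $\mathbb ES$. This is $o(\sigma^h/\sqrt n)$ unless the copies coincide in pairs and the incidence graph is a tree. We call such pairings *leading*. In a leading pairing, two distinct positions share at most one coordinate.

The covariance of two monomials vanishes unless they share a position and every position occurs at least twice in their union. The union is then connected and has $e\le h$ positions. The same count gives $\operatorname{Var}S=O\big(\sum_{e\le h}\sigma^{2h}n^{-1}(n^2p)^{e-h}\big)=O(\sigma^{2h}/n)$. By Chebyshev's inequality,

$$
S=(\text{contribution of the leading pairings to }\mathbb ES)+O(\sigma^h/\sqrt n).\tag{B.1}
$$

When evaluating a leading pairing, we may sum over its indices without requiring them to be distinct, because the extra terms have lower order.

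**Claims (2) and (3).** Apply (B.1) with $h=1$ to $\langle w_c,\xi^k_{ab}\rangle$ and $\langle y,\xi^k_{ab}\rangle$, and with $h=2$ to the Gram entries. The latter have expectation $\sigma^2$ on the diagonal and zero off it. The vectors $\xi^k_{ab}$ vanish on $I'$. This proves (2).

The definition of $\mathcal T$ gives $\mathcal N'(\cdot,w_a,w_b)=-2\Pi\xi^1_{ab}$. This proves (3), and also the cases of (4) in which at least two arguments belong to $\{w_1,w_2\}$.

**Claim (4), scalar bounds.** If at least two arguments are of the form $\xi/\sigma$, then (2) shows that $\mathcal T$ contributes $O(\sigma/\sqrt n)$. This also holds when the third mode is left free.

The sum $\mathcal N(\xi^1,\xi^2,w_c)$ has $h=3$, so it has no leading pairing. The sum $\mathcal N(\xi^1,\xi^2,\xi^3)$ has one central copy and three leaves. In any pairing, two leaves are paired with each other, and their position shares two coordinates with the center. Again there is no leading pairing. The scalar bounds now follow from (B.1).

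**Claim (4), vector bounds.** The sum $\|\mathcal N(\cdot,\xi^2_{ab},w_c)\|^2$ is a path with two central copies and two leaves. It has two leading pairings. Pairing the centers together, and the leaves together, contributes

$$
\frac{1-p}p\cdot\frac\gamma m\cdot\sigma^2\sum_jy_j^4\le\frac{2\sigma^4}\gamma.
$$

Pairing each center with its own leaf contributes $\|\mathbb E\mathcal N(\cdot,\xi^2_{ab},w_c)\|^2=\|\delta_{bc}\sigma^2w_a\|^2=\delta_{bc}\sigma^4$. The third pairing makes two positions share two coordinates, so it is not leading.

On the other hand, (2) gives

$$
\|\Pi\mathcal N(\cdot,\xi^2_{ab},w_c)\|^2=\sum_{a'}\langle\xi^2_{a'c},\xi^2_{ab}\rangle^2=(\delta_{bc}+o(1))\sigma^4
$$

and

$$
\mathcal N'(\cdot,\xi^2_{ab},w_c)=(\mathbf I-\Pi)\mathcal N(\cdot,\xi^2_{ab},w_c)+O(\sigma^2/\sqrt n).
$$

Hence $\|\mathcal N'(\cdot,\xi^2_{ab}/\sigma,w_c)\|^2\le(2/\gamma+o(1))\sigma^2$.

Finally, $\|\mathcal N(\cdot,\xi^2,\xi^3)\|^2$ has two centers joined in mode 1, each with two leaves. Suppose that a leading pairing does not pair the centers. Each center must then be paired with one of its own leaves, since otherwise the centers share two coordinates. The two remaining leaves close a cycle in the incidence graph, which is a contradiction.

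The centers are therefore paired, and the leaves must be paired according to their modes. This pairing contributes

$$
\frac{1-p}p\,\sigma^4\Big(\sum_jy_j^4\Big)^2\le\frac{4\sigma^6}{\gamma^2}.
$$

Thus $\|\mathcal N'(\cdot,\xi^2/\sigma,\xi^3/\sigma)\|\le(2/\gamma+o(1))\sigma$. The construction is symmetric in the three modes, so the permuted statements follow in the same way. ∎
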